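\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Cone{\operatorname{Cone}}
\def\wt{\widetilde}

\title[An obstruction to Garside structures]
{An obstruction to Garside structures\\ for Artin groups of types $\wt D$ and $\wt E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in a Garside group, every acylindrically hyperbolic direct factor of a centraliser carries an asymptotic circle resembling the circles of Corran and Picantin. The disks of different factors are independent central directions. It follows that if $A$ is a Euclidean Artin group of type $\wt D$ or $\wt E$, then no product $A\times\Z^k$ is a Garside group, even weakly or virtually. We also determine the two-dimensional right-angled Artin groups $A$ for which $A\times\Z$ is Garside.
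\end{abstract}

\maketitle

\section{Introduction}

A Garside group is the group of fractions of a monoid in which divisibility is a lattice order, governed by one element with finitely many divisors. Artin groups of spherical type are the model examples, and one would like to treat other Artin groups by the same means. A first difficulty is that a power of the Garside element is central, whereas most Artin groups have trivial centre.

Haettel and Huang~\cite{hh} proposed to supply the centre by hand, and to look for a Garside structure on $A\times\Z$. When there is one, $A$ is biautomatic and inherits many features of nonpositive curvature. Determining the Artin groups $A$ for which $A\times\Z$ is Garside is recorded as an open question in~\cite{cg}. We know of no Artin group in the literature for which the answer has been shown to be negative.

\subsection{The groups}

An irreducible Artin group is \emph{Euclidean} if its Coxeter group is affine. Such groups fall into
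\begin{itemize}
\item four infinite families $\wt A_n$, $\wt B_n$, $\wt C_n$, $\wt D_n$;
\item five exceptions $\wt E_6$, $\wt E_7$, $\wt E_8$, $\wt F_4$, $\wt G_2$.
\end{itemize}
We write $A(X)$ for the Artin group of type $X$. We also consider the \emph{right-angled} Artin group $A_\Gamma$ of a finite graph $\Gamma$, in which two vertices commute when they are adjacent.

Garside structures are always of finite type here. If infinitely many simple elements are allowed, we say \emph{quasi-Garside}. The vertex groups of Garside groupoids are called \emph{weakly Garside}~\cite{bessiscat}.

\subsection{Known structures}

Digne~\cite{digneA,digneC} found quasi-Garside structures on $A(\wt A_n)$ and $A(\wt C_n)$. McCammond~\cite{mcc} showed that the same dual construction fails to give a lattice in types $\wt B$, $\wt D$, $\wt E$ and $\wt F$. McCammond and Sulway~\cite{ms} then embedded every Euclidean Artin group in a quasi-Garside group. The failure in~\cite{mcc} concerns one particular monoid, and does not exclude other monoids or other groups $A\times\Z^k$.

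In finite type, Haettel and Huang~\cite{hh} proved that $A\times\Z$ is Garside for a class of Artin groups that includes $A(\wt A_n)$ and the right-angled groups whose graph has no induced square.

\subsection{Circles \emph{vs} centres}

To obtain a Garside structure for the complex braid groups of type $(e,e,r)$, Corran and Picantin~\cite{cp} extend two generators $t_0,t_1$ to a \emph{circle} $(t_i)$, defined by
\[t_it_{i-1}=t_1t_0 .\]
The common value $\tau$ is the \emph{disk element}. In their monoid, any two distinct members of the circle have gcd $1$ and lcm $\tau$. Thus a pair of generators acquires a good lcm by being placed on a circle.

A similar pattern appears in our obstruction, and we borrow their terms. Let a Garside structure be given, with no assumption on its atoms, and take a circle in a direct factor of a centraliser. We show that, on a large scale, the powers of $t_0,t_1,t_2$ reproduce the lattice of Corran and Picantin. Their disk is a central direction, and two commuting circles cannot share a disk. Hence there are at most as many factors as central directions. In types $\wt D$ and $\wt E$, a centraliser in $A\times\Z$ has three factors and only two central directions.

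Three ingredients come from earlier work. The three factors are the horizontal components of~\cite{mcc,ms}. The study of centralisers through sets closed under gcd goes back to~\cite{fgm}. The passage to an asymptotic cone with its limiting operations is modelled on coarse medians~\cite{bowditch}. The closest structural result that we know is Picantin's decomposition of a Garside monoid along its quasi-centre~\cite{pic}, which concerns the monoid rather than the direct factors of the group.

\bigbreak

Section~\ref{s:obs} establishes the obstruction (Theorem~\ref{th:obs}). Section~\ref{s:artin} applies it to Euclidean Artin groups (Theorem~\ref{th:euc}) and to right-angled ones (Theorem~\ref{th:raag}). This decides whether $A\times\Z$ is Garside in all simply laced Euclidean types and in type $\wt C_n$. In type $\wt B_n$ we obtain only a weak Garside structure, and the types $\wt F_4$ and $\wt G_2$ remain open.

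\section{An obstruction}
\label{s:obs}

We begin this section by stating the obstruction. We then attach an asymptotic lattice to a Garside structure, and describe its abelian subgroups. The proof is obtained by locating circles and their disks in that lattice.

\subsection{Counting factors}

A \emph{Garside lattice} is a lattice $L$ with an order automorphism $x\mapsto x\Delta$ such that, for all $x,y\in L$,
\begin{itemize}
\item $x<x\Delta$, and the interval $[x,x\Delta]$ is finite;
\item $y\le x\Delta^k$ for some integer $k$.
\end{itemize}
We take the following as our definition: a group is \emph{weakly Garside} if it acts on a Garside lattice freely, with finitely many orbits, by order automorphisms commuting with $\Delta$.

A Garside group acts in this way on itself, with the prefix order. A vertex group of a connected Garside groupoid of finite type acts in this way on the morphisms with a given source. The property passes to subgroups of finite index, and from $G$ to $G\times\Z$.

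A subgroup of $G$ is \emph{saturated} if it has finite index in the centraliser $C_G(S)$ of some finite, possibly empty, subset $S$. The following is proved in Subsection~\ref{sss:proof}.

\begin{theorem}\label{th:obs}
Let $G$ be weakly Garside, and let
\[P=K_1\times\cdots\times K_m\times Z\]
be a subgroup, where each $K_i$ is finitely generated and acylindrically hyperbolic and $Z$ is free abelian of rank $d$. Assume that $P$ is saturated or, more generally, that
\begin{itemize}
\item[$(*)$] there are elements $g_j\in K_j$ of infinite order such that, for every $i$, the subgroup $K_i\times E_i$ is saturated, where $E_i=Z\times\prod_{j\ne i}\langle g_j\rangle$.
\end{itemize}
Then $m\le d$.

If moreover $G=A\times Z_0$, where $A$ is finitely generated and acylindrically hyperbolic and $Z_0\le Z$ has rank $k\ge1$, then $m\le d-k+1$.
\end{theorem}

\begin{remark}
The bound $m\le d$ is attained. For $e\ge3$, the group generated by a circle of $e$ elements is the dihedral braid group. It is Garside, and it is virtually the product of a nonabelian free group with the cyclic group generated by a power of $\tau$. A product of $m$ such groups has $d=m$.
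\end{remark}

For the rest of this section, $G$ acts as above on a Garside lattice $L$, and $o\in L$ is a base point.

\subsection{Background on Garside lattices}

For $x,y\in L$, put
\[\rho(x,y)=\min\{k\ge0\mid y\le x\Delta^k\ \text{ and }\ x\le y\Delta^k\}.\]
This is a metric, invariant under $G$ and $\Delta$. The two lemmas below are standard in substance, and we include their short proofs.

\begin{lemma}\label{l:metric}
\begin{enumerate}
\item We have $\rho(x\vee y,x'\vee y')\le\max\{\rho(x,x'),\rho(y,y')\}$, and likewise for $\wedge$.
\item Let $L'$ be a sublattice with $L'\Delta=L'$. Two points of $L'$ at distance $k$ are joined in $L'$ by $k$ steps of length one.
\item Balls in $L$ are finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point holds because $\Delta$ is a lattice automorphism.

For the second, let $\rho(x,y)=k\ge1$ and put $x'=(y\wedge x\Delta)\vee x\Delta^{-1}$. This point belongs to $L'$. It satisfies $x\Delta^{-1}\le x'\le x\Delta$ and $y\Delta^{1-k}\le x'\le y\Delta^{k-1}$, and we conclude by induction.

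For the third, it is now enough to treat radius one. If $\rho(x,y)\le1$, then $v=x\wedge y$ lies in the finite interval $[x\Delta^{-1},x]$, and $y$ lies in the finite interval $[v,v\Delta]$.
\end{proof}

\begin{lemma}\label{l:sat}
Let $H\le G$ be saturated.
\begin{enumerate}
\item For every finite $T\subset G$, each subgroup of finite index in $H\cap C_G(T)$ is saturated.
\item The group $H$ is finitely generated, and $h\mapsto ho$ is a quasi-isometric embedding. Its image is at finite Hausdorff distance from a sublattice $L'$ with $L'\Delta=L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ have finite index in $C_G(S)$. Then $H\cap C_G(T)$ has finite index in $C_G(S\cup T)$, which gives the first point.

Choose $R\ge0$ with $\rho(o,so)\le R$ for all $s\in S$, and put
\[L'=\{x\in L\mid \rho(x,sx)\le R\text{ for all }s\in S\}.\]
This set contains $o$ and is invariant under $\Delta^{\pm1}$ and $C_G(S)$. It is a sublattice by Lemma~\ref{l:metric}(1).

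Let $o_1,\dots,o_l$ represent the $G$-orbits in $L$. If $go_i\in L'$, then each $g^{-1}sg$ moves $o_i$ by at most $R$. So the tuple $(g^{-1}sg)_{s\in S}$ takes finitely many values. Two points of $L'$ with the same index $i$ and the same tuple are in one orbit of $C_G(S)$. Hence $H$ has finitely many orbits in $L'$. By Lemma~\ref{l:metric}(2,3), the \v Svarc--Milnor lemma applies to this action and gives the second point.
\end{proof}

\subsection{The asymptotic lattice}

Fix a nonprincipal ultrafilter $\omega$ on the positive integers. Let $\Lambda$ be the asymptotic cone of $L$. Its points are the classes $[x_n]$ of sequences with $\rho(o,x_n)=O(n)$, where two sequences are identified if $\lim_\omega\rho(x_n,y_n)/n=0$. For a finitely generated group $K$, we write $\Cone(K)$ for the corresponding cone of a word metric, and $*$ for its base point.

By Lemma~\ref{l:metric}(1), the termwise operations $\vee$ and $\wedge$ are well defined and continuous on $\Lambda$. They make $\Lambda$ a lattice whose order relation is closed. A sequence $(g_n)$ in $G$ with $\rho(o,g_no)=O(n)$ acts on $\Lambda$ by a lattice automorphism.

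For $r\in\R$ and $x=[x_n]$, put $x\Delta^r=[x_n\Delta^{\lfloor rn\rfloor}]$. The map $r\mapsto x\Delta^r$ is continuous and nondecreasing. For any $x,y\in\Lambda$, we have $x\Delta^{-r}\le y\le x\Delta^r$ when $r$ is large.

For a saturated subgroup $H$, let $\Lambda_H$ be the set of points $[h_no]$ of $\Lambda$ with $h_n\in H$. By Lemma~\ref{l:sat}, the map $[h_n]\mapsto[h_no]$ identifies $\Cone(H)$ homeomorphically with $\Lambda_H$. Moreover $\Lambda_H$ is a sublattice, stable under all $\Delta^r$. This has two consequences.
\begin{itemize}
\item[(L1)] Every point of $\Lambda$ lies between two points of $\Lambda_H$.
\item[(L2)] If $x\le y$ are in $\Lambda_H$, then $x$ and $y$ are joined by a path in $\Lambda_H\cap[x,y]$, namely $r\mapsto x\Delta^r\wedge y$ for $r\ge0$.
\end{itemize}

\subsubsection{Abelian subgroups}

If $E$ is saturated and free abelian, we identify $\Lambda_E$ with $E_\R=E\otimes\R$. The vector $u$ corresponds to $[u_no]$, where $u_n\in E$ and $u_n/n\to u$.

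\begin{lemma}\label{l:flat}
Let $E$ be saturated and free abelian. Then $E_\R$ has a basis in which the order induced by $\Lambda$ is the coordinatewise order.
\end{lemma}

\begin{proof}
The sequence $(u_n)$ acts on $E_\R$ as the translation by $u$. So $E_\R$ is a lattice-ordered group, with closed positive cone. In a lattice-ordered group, $nu\ge0$ implies $u\ge0$ for $n\ge1$ \cite[Ch.~XIII]{birkhoff}. The positive cone is therefore stable under positive rational scalars and, being closed, under positive real scalars. Thus $E_\R$ is an Archimedean vector lattice of finite dimension $N$. By Yudin's theorem \cite[Ch.~II, \S3]{schaefer}, every such lattice is isomorphic to $\R^N$ with the coordinatewise order.
\end{proof}

We call the vectors of this basis the \emph{atoms} of $E_\R$, and we regard them as defined up to positive scalars. If $e$ is an atom and $0\le u\le e$, then $u\in\R e$. The \emph{support} of a vector is the set of atoms on which it has a nonzero coordinate.

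\begin{lemma}\label{l:partition}
Let $Z\le E$ be saturated free abelian subgroups. The supports of the atoms of $Z_\R$ form a partition of the set of atoms of $E_\R$.
\end{lemma}

\begin{proof}
Two distinct atoms of $Z_\R$ are positive and have meet $0$, so their supports are disjoint. By (L1), every atom of $E_\R$ lies below a vector of $Z_\R$, so the supports cover.
\end{proof}

\subsection{Circles and their disks}

\subsubsection{Circles in a factor}

\begin{lemma}\label{l:circle}
Let $K$ be finitely generated and acylindrically hyperbolic. Then $K$ has finite centre. It contains a circle whose members $t_0,t_1,t_2$ have infinite order and satisfy the following.
\begin{enumerate}
\item The group $\langle t_k\rangle$ has finite index in $C_K(t_k)$.
\item The three rays $p_k(r)=[t_k^{\lfloor rn\rfloor}]$, for $r>0$, lie in three distinct path components of $\Cone(K)\setminus\{*\}$.
\end{enumerate}
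\end{lemma}

\begin{proof}
By~\cite{dgo,osin}, $K$ has a hyperbolically embedded subgroup $F\times N$, with $F$ free of rank two and $N$ finite. This subgroup is undistorted and almost malnormal. Let $t_0,t_1$ be a basis of $F$, so that the next member of the circle is $t_2=t_1t_0t_1^{-1}$.

By almost malnormality, $C_K(t_k)$ is contained in $F\times N$, and hence equals $\langle t_k\rangle\times N$. This gives (1), and shows that the centre of $K$ lies in $N$.

For $k\ne l$, the sequence $\dots,t_k^2,t_k,1,t_l,t_l^2,\dots$ is a quasi-geodesic of $F$. By Sisto's theorem~\cite{sisto}, a quasi-geodesic of $K$ with endpoints in a hyperbolically embedded subgroup stays at a bounded distance from it, the bound depending only on the quasi-geodesic constants. Since $F$ is undistorted and hyperbolic, our sequence is therefore a Morse quasi-geodesic of $K$. Each point of the limit of a Morse quasi-geodesic separates its two halves in the asymptotic cone \cite[Proposition~3.24]{dms}. This gives (2).
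\end{proof}

Call $(K,E)$ an \emph{admissible pair} if $K$ is finitely generated and acylindrically hyperbolic, $E$ is free abelian, and $K\times E$ is a saturated subgroup of $G$. By Lemmas~\ref{l:sat}(1) and~\ref{l:circle}, the subgroups $E$ and $\langle t_k\rangle\times E$ are then saturated too. We write
\[X=\Lambda_{K\times E}=\Cone(K)\times E_\R,\]
and identify $E_\R$ with the fibre of $X$ over $*$. The translation of the second coordinate by $u\in E_\R$ is written $x\mapsto x+u$. It has two properties.
\begin{itemize}
\item[(T1)] It is a lattice automorphism of $X$.
\item[(T2)] If $u\ge0$, then $x\le x+u$ for all $x\in X$.
\end{itemize}
Indeed, the translation is the action of the sequence $(u_n)$, which gives (T1). If $x=[h_no]$ with $h_n\in K\times E$, then the sequence $(h_n)$ sends $0$ to $x$ and $u$ to $x+u$, which gives (T2).

For $x\in X$, the set $\{u\in E_\R\mid u\le x\}$ is closed and stable under $\vee$. By (L1) it is nonempty and bounded above. By Lemma~\ref{l:flat} it therefore has a greatest element $x^-$. In the same way there is a least element $x^+$ of $E_\R$ above $x$. We have
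\[x^-\le x\le x^+,\qquad (x+u)^\pm=x^\pm+u,\]
and $x^-=x^+$ only if $x\in E_\R$.

Say that two points of $X$ are \emph{separated} if their projections lie in distinct path components of $\Cone(K)\setminus\{*\}$.

\begin{lemma}\label{l:cross}
If $x,y\in X$ are separated, there is $u\in E_\R$ with $x\le u\le x\vee y$ or $y\le u\le x\vee y$. In particular, $x\vee y$ lies above $x^+$ or above $y^+$. The dual statements hold for $x\wedge y$.
\end{lemma}

\begin{proof}
By (L2), there is a path in $X$ from $x$ to $y$ contained in $[x,x\vee y]\cup[y,x\vee y]$. Its projection to $\Cone(K)$ passes through $*$.
\end{proof}

\subsubsection{The disk of an admissible pair}

The next statement is the asymptotic form of the fact that any two members of a circle have the disk element as their lcm.

\begin{proposition}\label{p:disk}
Let $(K,E)$ be admissible. There is an atom $\delta$ of $E_\R$ with the following properties.
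\begin{enumerate}
\item For every $x\in X\setminus E_\R$, the vector $x^+-x^-$ is a positive multiple of $\delta$.
\item There are points $f_0,f_1,f_2\in X$, lying over the rays $p_0,p_1,p_2$, with $f_k\wedge f_l=0$ and $f_k\vee f_l=\delta$ for $k\ne l$.
\end{enumerate}
\end{proposition}

We call $\delta$ the \emph{disk} of $(K,E)$.

\begin{proof}
Let $V_k=\Lambda_{\langle t_k\rangle\times E}$. It is a vector space containing $E_\R$ as a hyperplane. By Lemma~\ref{l:partition}, exactly one atom $\delta_k$ of $E_\R$ is the sum of two atoms $f_k,f_k'$ of $V_k$, and the other atoms of $E_\R$ are atoms of $V_k$. The vectors $f_k$ and $f_k'$ are nonzero and opposite modulo $E_\R$, so we may assume that $f_k$ lies over the ray $p_k$. Reading coordinates in $V_k$ gives
\[(rf_k)^-=0,\qquad (rf_k)^+=r\delta_k\qquad\text{for }r>0.\]

Let $x\in X\setminus E_\R$ be separated from $f_k$. We claim that $x^+-x^-\in\R\delta_k$. After a translation, we may assume $x^-=0$. Put $u=x^+$, and choose $r>0$ so large that $r\delta_k\not\le u$. We have $0\le x\le u$ and $0\le rf_k\le r\delta_k$. So (T1) and (T2) show that $j=x\vee rf_k$ satisfies
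\[j\le rf_k+u\qquad\text{and}\qquad j\le x+r\delta_k .\]
By Lemma~\ref{l:cross}, either $j\ge r\delta_k$ or $j\ge u$.

In the first case we get $r\delta_k-u\le rf_k$. Hence $r\delta_k-u\le(rf_k)^-=0$, contrary to the choice of $r$. So the second case holds, and $u-r\delta_k\le x$. Hence $u-r\delta_k\le x^-=0$. Since $\delta_k$ is an atom and $u\ge0$, the claim follows.

Taking $x=f_l$ with $l\ne k$ shows that $\delta_0,\delta_1,\delta_2$ are proportional. Rescale the $f_k$ so that these three vectors are equal to one vector $\delta$. Every point of $X\setminus E_\R$ is separated from at least two of the $f_k$, so the claim gives (1).

Finally $f_k\vee f_l\le\delta$, while Lemma~\ref{l:cross} gives $f_k\vee f_l\ge\delta$. Dually $f_k\wedge f_l=0$. This gives (2).
\end{proof}

The disk does not change when $E$ is made smaller. Here all three members of the circle are needed.

\begin{proposition}\label{p:descent}
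Let $(K,E)$ and $(K,Z)$ be admissible, with $Z\le E$. Then the disk $\delta$ of $(K,E)$ belongs to $Z_\R$, and it is also the disk of $(K,Z)$.
\end{proposition}

\begin{proof}
Throughout, $x^\pm$ refers to the pair $(K,E)$.

Suppose $\delta\notin Z_\R$. By Lemma~\ref{l:partition}, the atom of $Z_\R$ whose support contains $\delta$ also has another atom $e$ of $E_\R$ in its support. Let $\lambda$ and $\mu$ be the coordinates on $E_\R$ along $\delta$ and $e$. After rescaling $e$, we have $\lambda=\mu$ on $Z_\R$, and this linear form on $Z_\R$ is nonzero.

For $k=0,1,2$, choose $y_k\in\Lambda_{K\times Z}$ over $p_k(1)$. After translating by a vector of $Z_\R$, we may assume $\mu(y_k^+)=0$. By Proposition~\ref{p:disk}(1),
\[\mu(y_k^-)=0\qquad\text{and}\qquad\lambda(y_k^-)<\lambda(y_k^+).\]
So for each $k$, at least one of the inequalities $\lambda(y_k^+)>0$ and $\lambda(y_k^-)<0$ holds. Two of the three indices, say $k$ and $l$, satisfy the same one.

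Assume that it is the first; the other case is dual. Apply Lemma~\ref{l:cross} to the pair $(K,Z)$. After exchanging $k$ and $l$ if necessary, we obtain $z\in Z_\R$ with
\[y_k\le z\le y_k\vee y_l\le y_k^+\vee y_l^+ .\]
The first inequality gives $z\ge y_k^+$, so $\lambda(z)>0$. The others give $\mu(z)\le0$. This contradicts $\lambda(z)=\mu(z)$, and so $\delta\in Z_\R$.

Now let $\delta'$ be the disk of $(K,Z)$. The best bounds for $y_0$ in $Z_\R$ enclose its best bounds in $E_\R$. Hence $\delta$ lies below a multiple of $\delta'$. As $\delta\in Z_\R$ and $\delta'$ is an atom of $Z_\R$, the two are proportional.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:obs}}
\label{sss:proof}

If $P$ is saturated, take for $g_j$ the element $t_0$ that Lemma~\ref{l:circle} provides in $K_j$. Then $K_i\times E_i$ has finite index in the centraliser in $P$ of the $g_j$ with $j\ne i$. So $(*)$ holds, by Lemma~\ref{l:sat}(1).

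Assume $(*)$, so that each $(K_i,E_i)$ is admissible. The groups $K_j$ are finitely generated and have finite centre. Hence the elements of $K_i\times E_i$ that commute with all $K_j$, $j\ne i$, form exactly the subgroup $K_i\times Z$. So $(K_i,Z)$ is admissible too. Let $\delta_i$ be its disk. By Proposition~\ref{p:descent}, $\delta_i$ is an atom both of $Z_\R$ and of $(E_i)_\R$.

We show that these atoms are distinct. Let $j\ne i$, and consider $\gamma=[g_j^no]$. This point belongs to $\Lambda_{K_j\times Z}$ and to $(E_i)_\R$, but not to $Z_\R$. By Proposition~\ref{p:disk} for $(K_j,Z)$, there are $z\in Z_\R$ and $s>0$ with $z\le\gamma\le z+s\delta_j$. Thus
\[0\le\gamma-z\le s\delta_j\qquad\text{in }(E_i)_\R .\]
If $\delta_j$ were proportional to $\delta_i$, it would be an atom of $(E_i)_\R$. Then $\gamma-z$ would be a multiple of $\delta_j$, and $\gamma$ would lie in $Z_\R$, which is false. So $\delta_1,\dots,\delta_m$ are distinct atoms of $Z_\R$, and $m\le d$.

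Assume finally that $G=A\times Z_0$ as in the statement. Then $(A,Z_0)$ is admissible; let $\delta_0$ be its disk. Choose $x\in\Lambda_{K_i\times Z}\setminus Z_\R$. The best bounds for $x$ in $(Z_0)_\R$ enclose its best bounds in $Z_\R$. So $\delta_i$ lies below a multiple of $\delta_0$, that is, $\delta_i$ belongs to the support of $\delta_0$ in $Z_\R$. This support therefore has at least $m$ elements. By Lemma~\ref{l:partition}, the other $k-1$ atoms of $(Z_0)_\R$ account for at least $k-1$ further atoms of $Z_\R$. Hence $m+k-1\le d$.
\qed

\section{Application to Artin groups}
\label{s:artin}

This section treats the Euclidean types first, beginning with the negative cases, and then the right-angled groups. It closes by comparing the outcome with the behaviour of the dual monoids.

\subsection{Euclidean types}

Our goal here is the following.

\begin{theorem}\label{th:euc}
Let $A$ be a Euclidean Artin group.
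\begin{enumerate}
\item If $A$ has type $\wt D_n$ $(n\ge4)$, $\wt E_6$, $\wt E_7$ or $\wt E_8$, then for every $k\ge0$, no subgroup of finite index in $A\times\Z^k$ is weakly Garside.
\item If $A$ has type $\wt A_n$ or $\wt C_n$, then $A\times\Z$ is a Garside group.
\item If $A$ has type $\wt B_n$, then $A\times\Z$ is weakly Garside.
\end{enumerate}
\end{theorem}

Part (1) is the main point. The case $\wt A_n$ of part (2) is due to Haettel and Huang~\cite{hh}. Part (3) is a direct consequence of~\cite{cms,deligne}.

\subsubsection{Background on Euclidean Artin groups}

The group $A(B_r)$ is the braid group of $r$ points in $\C^*$. Let $\theta_r$ be the braid that rotates the $r$-th roots of unity through the angle $2\pi/r$. It is the Garside element of the dual monoid of type $B_r$ \cite{bessisdual}, and $\theta_r^r$ is central. The total winding number about $0$ is a homomorphism $A(B_r)\to\Z$ taking $\theta_r$ to $1$. Its kernel is $A(\wt A_{r-1})$ \cite{kp}; for $r=2$ this is a free group of rank two.

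Irreducible Euclidean Artin groups are acylindrically hyperbolic~\cite{calvez}, and hence so are their subgroups of finite index.

For the types $\wt D_n,\wt E_6,\wt E_7,\wt E_8$, put respectively
\[(p_1,p_2,p_3)=(2,2,n-2),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).\]
We need the following summary of the results of McCammond and Sulway.

\begin{theorem}[\cite{ms}]\label{th:ms}
Let $A$ have one of these types, and let $w\in A$ be a Coxeter element. There is a quasi-Garside group $\mathcal C$, with Garside element $w$, such that the following hold.
\begin{enumerate}
\item $\mathcal C$ is an amalgamated product $A*_DF$, where
\[F=A(B_{p_1})\times A(B_{p_2})\times A(B_{p_3})\quad\text{and}\quad w=(\theta_{p_1},\theta_{p_2},\theta_{p_3}).\]
\item $D$ is generated by $w$ and $K_1\times K_2\times K_3$, where $K_i=A(\wt A_{p_i-1})$ is the kernel of the winding number on $A(B_{p_i})$.
\item A simple element of $\mathcal C$ outside $F$ commutes with no nontrivial power of $w$.
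\end{enumerate}
\end{theorem}

In the terminology of~\cite{ms}, $\mathcal C$, $F$ and $D$ are the braided crystallographic, factorable and diagonal groups. The simple elements in (3) lie in the middle row of the interval. Their images are elliptic isometries whose fixed spaces are not parallel to the Coxeter axis, along which a power of $w$ translates.

\begin{lemma}\label{l:cent}
Let $q$ be a positive multiple of $p_1p_2p_3$. Then $C_A(w^q)=D$, and this group contains $K_1\times K_2\times K_3\times\langle w^q\rangle$ with finite index.
\end{lemma}

\begin{proof}
Every element of $\mathcal C$ has a unique normal form $w^jx_1\cdots x_l$, with simple factors $x_i$, and conjugation by $w$ preserves normal forms. If the element commutes with $w^q$, then so does each $x_i$. By Theorem~\ref{th:ms}(3), the element then belongs to $F$. Conversely, $w^q$ is central in $F$.

Hence $C_A(w^q)=A\cap F$, and this intersection is $D$ in an amalgamated product. The last assertion follows from $D=(K_1\times K_2\times K_3)\rtimes\langle w\rangle$.
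\end{proof}

\subsubsection{Proof of Theorem~\ref{th:euc}(1)}

Suppose that a subgroup of finite index in $A\times\Z^k$ is weakly Garside. After multiplying by $\Z$, we may assume $k\ge1$. After passing to a smaller subgroup, we may assume that it is $G=A'\times Z_0$, with $A'$ of finite index in $A$ and $Z_0\cong\Z^k$.

Choose a positive multiple $q$ of $p_1p_2p_3$ with $w^q\in A'$. Put $K_i'=K_i\cap A'$ and $Z=\langle w^q\rangle\times Z_0$. By Lemma~\ref{l:cent}, the subgroup
\[K_1'\times K_2'\times K_3'\times Z\]
has finite index in $C_G(w^q)$, so it is saturated. The groups $A'$ and $K_i'$ are finitely generated and acylindrically hyperbolic. Theorem~\ref{th:obs} applies with $m=3$ and $d=k+1$. It gives $3\le2$, a contradiction.
\qed

\subsubsection{Proof of Theorem~\ref{th:euc}(2)}

Both types are covered by one observation.

\begin{lemma}\label{l:twist}
Let $B$ be a Garside group with Garside element $\theta$. Let $A$ be a subgroup such that each element of $B$ is uniquely of the form $a\theta^j$, with $a\in A$ and $j\in\Z$. Then $A\times\Z$ is a Garside group.
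\end{lemma}

\begin{proof}
The formula $(a,j)\cdot x=ax\theta^j$ defines an action of $A\times\Z$ on $B$. It preserves the prefix order, because $\theta$ normalises the Garside monoid. By hypothesis, it is simply transitive. So the prefix order transfers to a left-invariant lattice order on $A\times\Z$, in which all intervals are finite.

Let $M$ be the positive cone of this order. Inversion shows that the suffix order of $M$ is a lattice order too. The element $(1,1)$ is central, so its left and right divisors in $M$ coincide. They correspond to the divisors of $\theta$, so they are finite in number. Every element of $M$ other than the identity has a nontrivial prefix among them, and hence they generate $M$. Thus $M$ is a Garside monoid with group of fractions $A\times\Z$.
\end{proof}

Take $r=n+1$, $B=A(B_r)$ and $\theta=\theta_r$. For type $\wt A_n$, apply the lemma to the kernel of the winding number.

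For type $\wt C_n$, let $B_1\le B$ consist of the braids that return the point $1$ to itself. Since $\theta$ permutes the $r$ points cyclically, $B$ is the disjoint union of the cosets $B_1\theta^j$ with $0\le j<r$. Dividing a configuration by its distinguished point identifies its configuration space with the product of $\C^*$ and the space of $n$ unordered points in $\C\setminus\{0,1\}$. The second factor has fundamental group $A(\wt C_n)$ \cite{allcock}, and the first has fundamental group generated by $\theta^r$. Thus $B_1=A(\wt C_n)\times\langle\theta^r\rangle$, and the lemma applies again.
\qed

\subsubsection{Proof of Theorem~\ref{th:euc}(3)}

The affine Weyl group $W$ of type $\wt B_n$ has mirrors $x_i\in\Z$ and $x_i\pm x_j\in\Z$. The group $A(\wt B_n)$ is the fundamental group of the quotient by $W$ of the complement of the complexified mirrors~\cite{vdl}.

The reflections in the mirrors $x_i\in\Z$ generate a normal subgroup of $W$, with quotient $W(D_n)$. Dividing by this subgroup amounts to taking the coordinates $z_i=\cos\pi x_i$. So, as in~\cite{cms}, the orbit space is $M_0/W(D_n)$, where
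\[M_0=\{z\in\C^n\mid z_i\ne\pm1,\ z_i\ne\pm z_j\text{ for }i\ne j\}.\]
Homogenising identifies $\C^*\times M_0$, equivariantly, with
\[M=\{(z_0,\dots,z_n)\mid z_0\ne0,\ z_i\ne\pm z_j\text{ for }0\le i<j\le n\}.\]

This is the complement of a restriction of the reflection arrangement of type $D_{n+2}$, hence of a simplicial arrangement. By~\cite{deligne}, the chambers of this arrangement are the objects of a Garside groupoid equivalent to the fundamental groupoid of $M$. The group $W(D_n)$ acts on this groupoid, preserving positive morphisms, and it acts freely on the chambers. Therefore $\pi_1(M/W(D_n))=\Z\times A(\wt B_n)$ is weakly Garside.
\qed

\subsection{Right-angled Artin groups}

The positive result of~\cite{hh} excludes induced squares. We show that this restriction cannot be removed.

\begin{theorem}\label{th:raag}
If $A_\Gamma\times\Z$ is weakly Garside, then the four vertices of every induced square of $\Gamma$ have a common neighbour.

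In particular, if $\Gamma$ has no triangle, then $A_\Gamma\times\Z$ is a Garside group if and only if $\Gamma$ has no square.
\end{theorem}

\begin{proof}
For a set $Q$ of vertices, write $Q^\perp$ for the set of vertices adjacent to all of $Q$. Suppose that an induced square, with diagonals $\{a,a'\}$ and $\{b,b'\}$, has no common neighbour. Put $Q_2=\{a,a'\}^\perp$ and $Q_1=Q_2^\perp$. Then $a,a'\in Q_1$ and $b,b'\in Q_2$, and $Q_1^\perp=Q_2$.

The graph induced on $Q_1$ is not a join. Otherwise the nonadjacent vertices $a,a'$ would lie in the same part, and any vertex of the other part would be a common neighbour of the square. The same holds for $Q_2$. So the groups $K_i=A_{Q_i}$ are acylindrically hyperbolic~\cite{osin}.

Let $g_i$ be the product of the vertices of $Q_i$, in any order. By the centraliser theorem of Servatius~\cite{servatius},
\[C_{A_\Gamma}(g_1)=\langle g_1\rangle\times K_2\qquad\text{and}\qquad C_{A_\Gamma}(g_2)=K_1\times\langle g_2\rangle .\]
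Thus $K_1\times K_2\times\Z$ satisfies $(*)$ in $A_\Gamma\times\Z$, with $m=2$ and $d=1$. This contradicts Theorem~\ref{th:obs}.

If $\Gamma$ has no triangle, then every square is induced and has no common neighbour. This gives one direction of the last assertion, and the other is proved in~\cite{hh}.
\end{proof}

The smallest example is the product of two free groups of rank two with $\Z$. This group is torsion-free, has infinite centre, and acts geometrically on a CAT(0) cube complex. It is nevertheless not weakly Garside.

\subsection{How many circles are allowed?}

The horizontal root systems computed in~\cite{mcc} give a way to compare our result with the dual construction. In type $\wt A_n$ we use Digne's Coxeter element.

\[
\begin{array}{cccc}
\toprule
\text{Type}&\text{Horizontal roots}&\text{Dual lattice}&A\times\Z\\
\midrule
\wt A_n,\ \wt C_n& A_{n-1}&\text{yes}&\text{Garside}\\
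\wt G_2&A_1&\text{yes}&?\\
\midrule
\wt B_n&A_1\cup A_{n-2}&\text{no}&\text{weakly Garside}\\
\wt F_4&A_1\cup A_2&\text{no}&?\\
\midrule
\wt D_n&A_1\cup A_1\cup A_{n-3}&\text{no}&\text{not weakly Garside}\\
\wt E_n&A_1\cup A_2\cup A_{n-4}&\text{no}&\text{not weakly Garside}\\
\bottomrule
\end{array}
\]

Each horizontal component carries a circle. The dual interval is a lattice only when there is at most one component. The added factor $\Z$ provides a second central direction, and so leaves room for a second disk. With three components there is no room, whichever monoid is chosen. Further factors $\Z$ do not help, because by the second part of Theorem~\ref{th:obs} the disks can use only one of them.

\subsection{Conclusion}

Among the infinite families and the simply laced types, $A\times\Z$ is weakly Garside exactly when there are at most two horizontal components. Our argument uses the finiteness of the set of simple elements, and says nothing about quasi-Garside structures. In finite type, the remaining Euclidean cases are the following.

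\begin{question}
Are $A(\wt F_4)\times\Z$ and $A(\wt G_2)\times\Z$ weakly Garside? Is $A(\wt B_n)\times\Z$ a Garside group?
\end{question}

\end{document}
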